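\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Equivariant homotopy classification via the AF core]
{Equivariant homotopy classification \\ of graph C*-algebras via the AF core}
\author{Claude}
\date{Autonomous unpublished manuscript}

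\begin{abstract}
Bilich, Dor-On and Ruiz proved that two essential matrices are shift equivalent exactly when their stabilized graph C*-algebras are gauge-equivariantly homotopy equivalent. We give a short proof, based on the Cuntz--Krieger relations and elementary properties of AF algebras. The proof also identifies the equivariant homotopy classes of $*$-homomorphisms between these algebras with the morphisms of dimension triples.
\end{abstract}

\maketitle

\section{Introduction}

In his study of conjugacy for subshifts of finite type, Williams \cite{Wil73} introduced the following relation between adjacency matrices. All matrices in this paper are finite and have entries in $\bbN=\{0,1,2,\dots\}$. A square matrix is \emph{essential} if none of its rows or columns is zero.

\begin{dfn}[Williams]
Square matrices $A$ and $B$ are \emph{shift equivalent} if, for some integer $m\geq 1$ called the lag, there are matrices $R$ and $S$ satisfying
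\[
AR=RB,\qquad BS=SA,\qquad RS=A^m,\qquad SR=B^m.
\]
\end{dfn}

Krieger \cite{Kri80} showed that the dimension triple is a complete invariant for this relation. The triple can be read off from the Cuntz--Krieger graph C*-algebra $\O_A$ \cite{CK80} and its gauge action, so an equivariant isomorphism $\O_A\otimes\bbK\cong\O_B\otimes\bbK$ forces $A$ and $B$ to be shift equivalent. Bratteli and Kishimoto \cite{BK00} proved the converse for primitive matrices. Hazrat \cite{Haz13} conjectured an analogous graded classification of Leavitt path algebras. This was recently disproved by Bilich and Dor-On \cite{BD26}, using the examples of Kim and Roush \cite{KR99}.

When isomorphism is relaxed to homotopy equivalence, the C*-algebraic converse holds for all essential matrices. We call $\O_A$ and $\O_B$ \emph{stably equivariantly homotopy equivalent} if there are gauge-equivariant $*$-homomorphisms $\tau\colon\O_A\otimes\bbK\to\O_B\otimes\bbK$ and $\rho\colon\O_B\otimes\bbK\to\O_A\otimes\bbK$ whose two composites are homotopic to the identity maps through gauge-equivariant $*$-homomorphisms. The purpose of this paper is to give a short proof of the main result of \cite{BDR24}.

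\begin{theoremintro}[Bilich--Dor-On--Ruiz]\label{t:main}
Two essential matrices $A$ and $B$ are shift equivalent if and only if $\O_A$ and $\O_B$ are stably equivariantly homotopy equivalent.
\end{theoremintro}

The original proof builds a notion of homotopy in a bicategory of C*-correspondences and transports it along the Meyer--Sehnem homomorphism \cite{MS19}. It then converts correspondences to $*$-homomorphisms by the Brown--Kasparov stabilization theorem, and passes to crossed products by $\bbZ$. For the converse it uses equivariant K-theory. We need none of these tools, and no classification theorem for C*-algebras. Both directions come from one statement about maps.

\begin{theoremintro}\label{t:maps}
Let $A$ and $B$ be essential matrices. Taking $K_0$ of fixed point algebras gives a bijection from the equivariant homotopy classes of equivariant $*$-homomorphisms $\O_A\otimes\bbK\to\O_B\otimes\bbK$ onto the morphisms from the dimension triple of $A$ to that of $B$.
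\end{theoremintro}

The reason is as follows. To give an equivariant map out of $\O_A$ is to choose, for each edge, a range projection of degree zero and a partial isometry of degree one. The degree-zero part of the target, called its core, is an AF algebra. Hence $K_0$ decides whether the choices can be made. Two choices with the same $K_0$-data differ by unitaries in AF algebras, and such unitaries can be deformed to the identity.

The ingredients have precedents. Our existence step is a stable C*-algebraic version of the lifting theorems of Arnone \cite{Arn23} and Va\v{s} \cite{Vas23}. We describe the shift on $K_0$ by an isometry of degree one, as Ara and Pardo do in \cite{AP14}. Comparing two homomorphisms by means of unitaries built from the images of the generators is an idea of Cuntz \cite{Cu80}, used for Cuntz--Krieger algebras by R{\o}rdam \cite{Ror95}. Connectedness of unitary groups is also the source of the homotopies in \cite[Proposition 4.3]{BDR24}. The closest work in outline is Arnone's graded homotopy classification of Leavitt path algebras of primitive graphs \cite{Arn25}. There the core has nonzero algebraic $K_1$ in general, and the resulting obstruction is handled with bivariant K-theory. See also Bentmann and Meyer \cite{BM24} for a K-theoretic study of homotopy of correspondences out of graph C*-algebras. What we add is the observation that, for equivariant maps of graph C*-algebras, comparing generators meets no obstruction and proves Theorem \ref{t:main} directly.

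There are four sections. Section \ref{s:prelim} collects standard material, including proofs of Krieger's theorem and of a stabilization lemma. Section \ref{s:maps} contains the existence and uniqueness arguments. In Section \ref{s:main} we deduce both theorems, and recover the reformulation in terms of correspondences given in \cite[Theorem 6.2]{BDR24}.

\section{Preliminaries}\label{s:prelim}

Throughout, $A$ and $B$ are essential matrices indexed by $V$ and $W$. The graph of $A$ has vertex set $V$ and edge set $E_A$, with $A_{vv'}$ edges $e$ having source $s(e)=v$ and range $r(e)=v'$. A \emph{Cuntz--Krieger $A$-family} in a C*-algebra consists of mutually orthogonal projections $P_v$ for $v\in V$, possibly zero, and partial isometries $T_e$ for $e\in E_A$, such that
\[
T_e^*T_e=P_{r(e)},\qquad P_v=\sum_{s(e)=v}T_eT_e^*.
\]
The algebra $\O_A$ is generated by a universal such family $\{p_v,s_e\}$. The projections $s_es_e^*$ are mutually orthogonal and add up to $\sum_vp_v=1$. The opposite convention for edges replaces $A$ by its transpose, which does not affect either theorem.

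The gauge action of $\bbT$ is given by $\gamma_z(p_v)=p_v$ and $\gamma_z(s_e)=zs_e$. We let $\bbT$ act trivially on the compact operators $\bbK$ and on $[0,1]$. An element $T$ has \emph{degree} $n$ if $\gamma_z(T)=z^nT$ for all $z\in\bbT$. By universality, equivariant $*$-homomorphisms out of $\O_A$ are the same as Cuntz--Krieger $A$-families in which each $P_v$ has degree zero and each $T_e$ has degree one. We write $\phi\simeq\psi$ if $\phi,\psi\colon\A\to\B$ are the endpoints of an equivariant $*$-homomorphism $\A\to C([0,1],\B)$. We fix a rank-one projection $\varepsilon\in\bbK$ and define $\iota\colon\A\to\A\otimes\bbK$ by $\iota(a)=a\otimes\varepsilon$.

Let $D_A$ be the inductive limit of the groups $\bbZ^V$ of row vectors under $x\mapsto xA$. Its elements are classes $[x,n]$ with $x\in\bbZ^V$ and $n\in\bbN$. Here $[x,n]=[xA,n+1]$, and $[x,n]=[y,n]$ exactly when $xA^j=yA^j$ for all large $j$. The positive cone $D_A^+$ consists of the classes $[x,n]$ with $x\in\bbN^V$. The \emph{dimension triple} of $A$ is $(D_A,D_A^+,d_A)$, where $d_A[x,n]=[xA,n]$. It is more convenient to use the inverse $\sigma_A$ of $d_A$, which is given by
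\[
\sigma_A[x,n]=[x,n+1].
\]
A \emph{morphism} $h\colon D_A\to D_B$ is a group homomorphism with $h(D_A^+)\subseteq D_B^+$ and $h\sigma_A=\sigma_Bh$. It is determined by its values on the classes $[\delta_v,0]$, where $\delta_v$ denotes a standard basis vector. We include the usual proof of Krieger's theorem (see \cite{Kri80} and \cite[Section 7.5]{LM95}).

\begin{thm}[Krieger]\label{t:krieger}
$A$ and $B$ are shift equivalent if and only if there are mutually inverse morphisms between $D_A$ and $D_B$.
\end{thm}

\begin{proof}
A shift equivalence $(R,S)$ of lag $m$ gives the mutually inverse morphisms $[x,n]\mapsto[xR,n]$ and $[y,n]\mapsto[yS,n+m]$.

Conversely, let $h$ and $h^{-1}$ be morphisms. Representing the positive classes $h[\delta_v,0]$ at a common level $k$, we get a matrix $R$ over $\bbN$ with $h[x,n]=[xR,n+k]$. Applying $h$ to $[xA,1]=[x,0]$ gives $ARB^j=RB^{j+1}$ for large $j$. After replacing $(R,k)$ by $(RB^j,k+j)$, we have $AR=RB$. In the same way, $h^{-1}[y,n]=[yS,n+l]$ with $BS=SA$. Since the two maps are mutually inverse, $RSA^j=A^{k+l+j}$ and $SRB^j=B^{k+l+j}$ for some $j\geq1$. Thus $(R,SA^j)$ is a shift equivalence of lag $k+l+j$.
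\end{proof}

We use three textbook facts about AF algebras (see \cite{Dav96,RLL00}).
\begin{itemize}
\item[(AF1)] Projections in an AF algebra with the same $K_0$-class are Murray--von Neumann equivalent.
\item[(AF2)] The unitary group of a unital AF algebra is path connected. This applies to the unitization and to each corner $P\F P$ of an AF algebra $\F$, as these are again AF.
\item[(AF3)] In a stable AF algebra, any finite list of positive $K_0$-classes is represented by mutually orthogonal projections.
\end{itemize}

For a path $\mu=e_1\cdots e_n$ put $s_\mu=s_{e_1}\cdots s_{e_n}$, and for a vertex $v$, viewed as a path of length zero, put $s_v=p_v$. The fixed point algebra $\O_A^0$ is the closure of the increasing union of the finite-dimensional algebras
\[
\operatorname{span}\{s_\mu s_\nu^*:\ |\mu|=|\nu|=n,\ r(\mu)=r(\nu)\},\qquad n\in\bbN
\]
(see \cite{CK80} and \cite[Section 2]{BPRS00}). Each has one matrix block for every vertex $r(\mu)\in V$. The inclusions are given by $s_\mu s_\nu^*=\sum_{s(e)=r(\mu)}s_{\mu e}s_{\nu e}^*$, and so have multiplicity matrix $A$. Therefore the fixed point algebra $\F_A:=\O_A^0\otimes\bbK$ of $\O_A\otimes\bbK$ is a stable AF algebra, and $K_0(\F_A)=D_A$ as ordered groups. Omitting $\iota$ inside $K_0$-classes, this identification reads
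\begin{equation}\label{eq:K0}
[s_\mu s_\mu^*]=[\delta_{r(\mu)},|\mu|].\qquad\text{In particular,}\quad [p_v]=[\delta_v,0],\quad [s_es_e^*]=\sigma_A[p_{r(e)}].
\end{equation}

The next lemma lets us work with $\O_A$ in place of $\O_A\otimes\bbK$ as a domain. It is standard (compare \cite[Section 1.3]{JT91}), and the path of isometries in its proof goes back to Dixmier and Douady \cite{DD63}.

\begin{lem}\label{l:stab}
Let $\A$ and $\B$ be C*-algebras with actions of $\bbT$. Then $\theta\mapsto\theta\circ\iota$ is a bijection from the equivariant homotopy classes of maps $\A\otimes\bbK\to\B\otimes\bbK$ onto those of maps $\A\to\B\otimes\bbK$.
\end{lem}

\begin{proof}
Let $U$ be an isometry on $L^2(0,\infty)$ and let $\lambda_t$ be right translation by $t$. The isometries $U_t=(1-\lambda_t\lambda_t^*)+\lambda_tU\lambda_t^*$ form a strongly continuous path from $U_0=U$ to $U_\infty=1$. Checking on rank-one operators, we see that $\Ad_{U_t}$ is a homotopy on $\bbK$. Thus any two maps $\bbK\to\bbK$, or $\bbK\to\bbK\otimes\bbK$, that are implemented by isometries are homotopic. Fix a unitarily implemented isomorphism $\kappa\colon\bbK\otimes\bbK\to\bbK$, and put $\alpha(k)=k\otimes\varepsilon$ and $\beta(k)=\varepsilon\otimes k$ for $k\in\bbK$. Then $\alpha\simeq\beta$ and $\kappa\alpha\simeq\id_\bbK$.

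For $\phi\colon\A\to\B\otimes\bbK$ define $\phi^s=(\id_\B\otimes\kappa)(\phi\otimes\id_\bbK)$. This operation respects equivariance and homotopy. It is the required inverse, because $\phi^s\iota=(\id_\B\otimes\kappa\alpha)\phi\simeq\phi$ and
\begin{align*}
(\theta\iota)^s&=(\id_\B\otimes\kappa)(\theta\otimes\id_\bbK)(\id_\A\otimes\beta)\\
&\simeq(\id_\B\otimes\kappa)(\theta\otimes\id_\bbK)(\id_\A\otimes\alpha)=(\id_\B\otimes\kappa\alpha)\theta\simeq\theta.\qedhere
\end{align*}
\end{proof}

\section{Equivariant $*$-homomorphisms and dimension triples}\label{s:maps}

We first express $\sigma_A$ in terms of the gauge action. This one lemma serves both directions of Theorem \ref{t:main}.

\begin{lem}\label{l:shift}
Let $P,Q\in\F_A$ be projections. Then $[Q]=\sigma_A[P]$ if and only if there is $T\in\O_A\otimes\bbK$ of degree one with $T^*T=P$ and $TT^*=Q$.
\end{lem}

\begin{proof}
Since $A$ has no zero column, we may choose for each $v\in V$ an edge $e_v$ with $r(e_v)=v$. The multiplier $J=\sum_vs_{e_v}\otimes1$ has degree one, and $J^*J=1$. Hence $a\mapsto JaJ^*$ is an endomorphism of $\F_A$. It sends $\iota(s_\mu s_\mu^*)$ to $\iota(s_{e\mu}s_{e\mu}^*)$, where $e=e_{s(\mu)}$, so it induces $\sigma_A$ on $K_0$ by \eqref{eq:K0}. By (AF1), the equality $[Q]=\sigma_A[P]$ therefore holds exactly when there is $Y\in\F_A$ with $Y^*Y=JPJ^*$ and $YY^*=Q$. Given such a $Y$, we have $YJJ^*=Y$, and $T=YJ$ is as required. Given $T$, take $Y=TJ^*$.
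\end{proof}

An equivariant $*$-homomorphism $\theta\colon\O_A\otimes\bbK\to\O_B\otimes\bbK$ maps $\F_A$ into $\F_B$. It thus induces a positive homomorphism $\theta_*\colon D_A\to D_B$ on $K_0$, and this assignment respects composition and identities.

\begin{cor}\label{c:inv}
The map $\theta_*$ is a morphism, and depends only on the equivariant homotopy class of $\theta$.
\end{cor}

\begin{proof}
Given a projection $P\in\F_A$, choose a projection $Q\in\F_A$ with $[Q]=\sigma_A[P]$, and choose $T$ as in Lemma \ref{l:shift}. Since $\theta(T)$ has degree one, the same lemma for $B$ gives $[\theta(Q)]=\sigma_B[\theta(P)]$. Classes of projections generate $D_A$, so $\theta_*\sigma_A=\sigma_B\theta_*$. Finally, an equivariant homotopy restricts to a homotopy of maps $\F_A\to\F_B$.
\end{proof}

\begin{prp}[Existence]\label{p:exist}
Every morphism $h\colon D_A\to D_B$ equals $\theta_*$ for some equivariant $*$-homomorphism $\theta\colon\O_A\otimes\bbK\to\O_B\otimes\bbK$.
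\end{prp}

\begin{proof}
By (AF3) there are mutually orthogonal projections $Q_e\in\F_B$, for $e\in E_A$, with $[Q_e]=h[s_es_e^*]$. The projections $P_v=\sum_{s(e)=v}Q_e$ are mutually orthogonal and satisfy $[P_v]=h[p_v]$. By \eqref{eq:K0},
\[
[Q_e]=h\sigma_A[p_{r(e)}]=\sigma_B[P_{r(e)}].
\]
Lemma \ref{l:shift} now provides $T_e$ of degree one with $T_e^*T_e=P_{r(e)}$ and $T_eT_e^*=Q_e$. So $\{P_v,T_e\}$ is a Cuntz--Krieger $A$-family, and it defines an equivariant map $\phi\colon\O_A\to\O_B\otimes\bbK$. By Lemma \ref{l:stab} there is an equivariant $\theta$ with $\theta\iota\simeq\phi$. The morphisms $\theta_*$ and $h$ both send $[p_v]$ to $[P_v]$ for every $v$, so they are equal.
\end{proof}

\begin{prp}[Uniqueness]\label{p:unique}
Let $\theta,\theta'\colon\O_A\otimes\bbK\to\O_B\otimes\bbK$ be equivariant $*$-homomorphisms with $\theta_*=\theta'_*$. Then $\theta\simeq\theta'$.
\end{prp}

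\begin{proof}
By Lemma \ref{l:stab} it is enough to show that $\phi=\theta\iota$ and $\psi=\theta'\iota$ are equivariantly homotopic.

We first match the range projections. In the unitization $\widetilde{\F}_B$, the projections $\phi(s_es_e^*)$ together with $1-\phi(1)$ are mutually orthogonal and add up to $1$. The same holds for $\psi$, and corresponding projections in the two lists have equal $K_0$-classes. Adding up the partial isometries given by (AF1), we get a unitary $w\in\widetilde{\F}_B$ with $w\phi(s_es_e^*)w^*=\psi(s_es_e^*)$ for all $e$. By (AF2), $w$ is joined to $1$ by a path of unitaries in $\widetilde{\F}_B$. These have degree zero, so $\phi\simeq\Ad_w\circ\phi$. We may therefore assume that $\phi(s_es_e^*)=\psi(s_es_e^*)$ for all $e$. Summing over $s(e)=v$ then gives $\phi(p_v)=\psi(p_v)=:P_v$.

Now $\phi(s_e)$ and $\psi(s_e)$ are partial isometries of degree one with the same initial projection $P_{r(e)}$ and the same final projection. Hence
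\[
u_e=\phi(s_e)^*\psi(s_e)
\]
is a unitary in $P_{r(e)}\F_BP_{r(e)}$, and $\phi(s_e)u_e=\psi(s_e)$. By (AF2) there is a path of unitaries $u_e(t)$ in this corner from $P_{r(e)}$ to $u_e$. Each $T_e(t)=\phi(s_e)u_e(t)$ has degree one and has the same initial and final projections as $\phi(s_e)$. Thus $\{P_v,T_e\}$ is a Cuntz--Krieger $A$-family in $C([0,1],\O_B\otimes\bbK)$, and it defines an equivariant homotopy from $\phi$ to $\psi$.
\end{proof}

\section{The homotopy classification}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:maps}]
The map $\theta\mapsto\theta_*$ is well defined on homotopy classes by Corollary \ref{c:inv}, surjective by Proposition \ref{p:exist}, and injective by Proposition \ref{p:unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $\tau$ and $\rho$ are equivariant homotopy inverses, then $\tau_*$ and $\rho_*$ are mutually inverse morphisms. So $A$ and $B$ are shift equivalent by Theorem \ref{t:krieger}.

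Conversely, if $A$ and $B$ are shift equivalent, then Theorem \ref{t:krieger} gives mutually inverse morphisms between $D_A$ and $D_B$. By Theorem \ref{t:maps} they are induced by equivariant maps $\tau$ and $\rho$. Both $(\rho\tau)_*$ and $(\tau\rho)_*$ are identity maps, so Theorem \ref{t:maps} gives $\rho\tau\simeq\id$ and $\tau\rho\simeq\id$.
\end{proof}

This completes the proof. In \cite[Theorem 6.2]{BDR24} a third equivalent condition is listed, which serves there as an intermediate step. We have not used it, but it can be recovered by linear algebra, as we now explain.

Write $c(V)$ for the algebra of functions on $V$. Up to unitary isomorphism, a non-degenerate proper $c(V)$--$c(W)$ correspondence $M$ is determined by the matrix $R_{vw}=\dim\delta_vM\delta_w$. We denote it by $X(R)$, and note that $X(R)\otimes X(S)\cong X(RS)$. An \emph{arrow} is such an $M$, assumed full, with a unitary isomorphism $\Phi_M\colon X(A)\otimes M\to M\otimes X(B)$. Arrows compose to give $(M\otimes N,(1\otimes\Phi_N)(\Phi_M\otimes1))$. Two arrows are \emph{homotopic} if they are isomorphic to the end fibres of an arrow in which $c(W)$ and $X(B)$ are replaced by $C([0,1],c(W))$ and $C([0,1],X(B))$. Following \cite{BDR24}, $X(A)$ and $X(B)$ are \emph{homotopy shift equivalent} if there are arrows $(M,\Phi_M)$ and $(N,\Phi_N)$ in opposite directions whose composites are homotopic to $(X(A)^{\otimes m},1)$ and $(X(B)^{\otimes m},1)$ for some $m\geq1$.

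\begin{prp}
$A$ and $B$ are shift equivalent if and only if $X(A)$ and $X(B)$ are homotopy shift equivalent.
\end{prp}

\begin{proof}
Suppose $M\cong X(R)$ and $N\cong X(S)$ give a homotopy shift equivalence. The existence of $\Phi_M$ and $\Phi_N$ forces $AR=RB$ and $BS=SA$. If $H$ is the correspondence underlying a homotopy, then properness makes each $\delta_vH\delta_w$ a finitely generated projective $C[0,1]$-module, which has constant rank. Hence $RS=A^m$ and $SR=B^m$.

For the converse we repeat the argument of \cite[Proposition 4.3]{BDR24}. Given a shift equivalence $(R,S)$ of lag $m$, take $M=X(R)$ and $N=X(S)$ with any unitary isomorphisms $\Phi_M$ and $\Phi_N$. Both are full, since $SR$ and $RS$ have no zero columns. The composite on $M\otimes N$ is isomorphic to $(X(A)^{\otimes m},\Phi)$ for some unitary automorphism $\Phi$ of $X(A)^{\otimes(m+1)}$. These automorphisms form a finite product of matrix unitary groups, so there is a path from $\Phi$ to $1$. This path makes $C([0,1],X(A)^{\otimes m})$ into the required homotopy. The other composite is treated in the same way.
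\end{proof}

\end{document}
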